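\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Learning on measures without chaining:\\ a short proof of the Rademacher bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class $\F$ of functions from a space $\X$ to $[0,1]$ defines, by integration, a class of predictors on the finite measures over $\X$. Hacquard, Blanchard and Levrard proved that its Rademacher complexity on $N$ measures is at most $K\bar M_2\sqrt{\VC(\F)/N}$, where $\bar M_2$ is the quadratic mean of the masses. We give an elementary proof, with $K=14$, that involves neither chaining nor covering numbers. It consists in maximizing one function and writing down the first-order conditions, and its tools are Jensen's inequality and the Sauer--Shelah lemma. The classical logarithm-free bound for VC classes comes out as a special case. The matching lower bound takes three lines and no longer loses a logarithm. We also give a direct proof of the same authors' limit theorem for persistence diagrams.
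\end{abstract}

\section{Introduction}

We are interested in supervised learning when each observation is a finite measure, for instance a bag of points or a persistence diagram. The statistical theory for bags goes back to Sabato and Tishby \cite{ST}. Hacquard, Blanchard and Levrard \cite{HBL} treat arbitrary finite measures and predictors of the form $\mu\mapsto\int f\dd\mu$. Their main result, Theorem 2.3 of \cite{HBL}, controls the Rademacher complexity of these predictors by the VC dimension of the base class, and their Theorem 2.4 is a converse. To prove the upper bound, they transfer covering numbers from the base space to the space of measures, estimate them with the entropy theorem of Mendelson and Vershynin \cite{MV}, and apply Dudley's chaining integral \cite{D67}. The converse uses Sudakov's minoration, a packing estimate, and the comparison of Gaussian and Rademacher averages.

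For Dirac masses, the upper bound is the classical estimate of order $\sqrt{\VC(\F)/N}$, and the difficulty is already present there. A union bound leaves an extra logarithm, as does the entropy-free approach of Baraud \cite{Bar}. All the proofs we know that remove it first estimate covering numbers or an analogous entropy, as in \cite{D78,Hau}, and then chain approximations across scales. This remains the method of the recent extensions \cite{AHMW,Zou}, and of the explicit version in \cite{Zha}, which has constant $35$ for binary classes.

We proceed differently. We smooth the maximum over $\F$ into a free energy, add an explicit function of the temperature, and maximize over both the prior and the temperature. The first-order conditions show that the optimal temperature is the highest one allowed, and at that temperature the bound is immediate. No net is built and no function is approximated by another. Unequal masses, diffuse measures and real-valued functions need no separate treatment.

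Several ingredients have precedents. Closest to our approach, Chu and Raginsky \cite{CR} study the free energy of a Gaussian process, maximized over the prior. Liu \cite{Liu} and Liu and Zadik \cite{LZ} describe suprema through rate--distortion integrals, and our first-order condition on the prior is the usual one of rate--distortion theory \cite{Bla}. Haussler and Opper \cite{HO} bound mutual information by the Laplace transform of a distance under the prior. Haussler, Kearns and Schapire \cite{HKS} use the Sauer--Shelah lemma to control the prior mass of the functions that agree on a sample, and separating functions by random points is an idea of Dudley \cite{D78}. What we believe to be new is Lemma \ref{lem:gibbs}, together with the joint maximization that turns it into the theorem.

Section \ref{sec:learn} states the complexity bounds. Section \ref{sec:pd}, which is independent of it, turns to the application that motivates \cite{HBL} and states their limit theorem for persistence diagrams. All proofs are gathered in Section \ref{sec:proofs}; that of the main theorem occupies Sections \ref{pf:gibbs} and \ref{pf:upper}.

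\section{Statistical learning on measures}\label{sec:learn}

\subsection{Model}

Let $\mu_1,\dots,\mu_N$ be finite measures on a compact metric space $\X$, with masses $M_i=\mu_i(\X)$, and put $\bar M_2=(\frac1N\sum_iM_i^2)^{1/2}$. Let $\F$ be a nonempty class of Borel functions from $\X$ to $[0,1]$, and $\tilde\F$ the class of maps $\mu\mapsto\int f\dd\mu$ with $f\in\F$. Given independent uniform signs $\sigma_1,\dots,\sigma_N$, we write
\[
S_f=\sum_{i=1}^N\sigma_i\int f\dd\mu_i,
\qquad
\mathcal R_N(\tilde\F)=\frac1N\,\E\sup_{f\in\F}|S_f| .
\]
As in \cite{HBL}, $\VC(\F)$ is the pseudo-dimension, that is, the VC dimension of the family of subgraphs $\{(x,u)\in\X\times[0,1]:u<f(x)\}$. For $\gamma>0$, the fat-shattering dimension $\VC(\F,\gamma)$ is the largest $m$ for which there are points $x_1,\dots,x_m$ and levels $s_1,\dots,s_m$ such that, for every $\sigma\in\{-1,1\}^m$, some $f\in\F$ satisfies $\sigma_i(f(x_i)-s_i)\ge\gamma$ for all $i$. For $\{0,1\}$-valued classes, $\VC(\F)$ and $\VC(\F,1/2)$ both equal the usual VC dimension.

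Our only combinatorial tool is the Sauer--Shelah lemma \cite{Sau,She}: a family of sets of VC dimension at most $V$ has at most $\sum_{j\le V}\binom nj$ distinct traces on $n$ points. (This is an induction on $n$. After one point is deleted, the traces that arise twice have dimension at most $V-1$, and Pascal's rule concludes.)

\subsection{Complexity bounds}

The main result is Theorem 2.3 of \cite{HBL}, with an explicit constant.

\begin{theorem}\label{thm:upper}
If $\VC(\F)\le V$ for an integer $V\ge1$, then
\[
\mathcal R_N(\tilde\F)\le\frac{14\,\bar M_2\sqrt V}{\sqrt N}.
\]
\end{theorem}

The convention $V\ge1$ is implicit in \cite{HBL}: a class of dimension $0$ is a single function, whose complexity need not vanish. The proof, in Section \ref{pf:upper}, rests on one estimate. For a finite class $\F$, a probability vector $\pi$ on $\F$ (the prior) and $\theta>0$ (the temperature), define the random variables
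\begin{equation}\label{eq:def}
Z=\sum_{g\in\F}\pi_g\,e^{S_g/\theta},
\qquad
\rho_f=\frac{e^{S_f/\theta}}{Z}.
\end{equation}
Thus $\sum_f\pi_f\rho_f=1$, and $\rho$ is the density of the Gibbs measure with respect to $\pi$.

\begin{lemma}\label{lem:gibbs}
Let $V\ge1$ be an integer. Suppose that $\F$ is finite, that $\VC(\F)\le V$ and that $\sum_iM_i^2=V$. For every prior $\pi$ and every $\theta\in(0,1]$,
\[
\sum_{f\in\F}\pi_f\sqrt{\E\rho_f^2}<\Big(\frac e{\theta^2}\Big)^{V}.
\]
\end{lemma}

The lemma is proved in Section \ref{pf:gibbs}. For the converse of Theorem \ref{thm:upper}, let $\mathcal C_M^N$ be the set of samples $(\mu_1,\dots,\mu_N)$ with $\bar M_2=M$.

\begin{theorem}\label{thm:lower}
For all $M,\gamma>0$,
\[
\sup_{\mathcal C_M^N}\mathcal R_N(\tilde\F)\ge\gamma M\sqrt{\frac{\min(\VC(\F,\gamma),N)}{N}} .
\]
For a binary class of VC dimension $V$, the supremum is therefore at least $\frac M2\sqrt{\min(V,N)/N}$.
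\end{theorem}

The proof is in Section \ref{pf:lower}. Since $\mathcal R_N(\tilde\F)\le\bar M_2$ always holds, the two theorems determine the worst-case complexity of every binary class with $V\ge1$ up to a factor $28$.

Theorem 2.4 of \cite{HBL} states the lower bound $K'M\sqrt{V}/(\sqrt N\ln N)$ with $V=\VC(\F)$. That statement has to be read with two restrictions. First, it concerns binary classes, as the last step of its proof assumes: multiplying a class by a small constant shrinks its complexity and preserves its pseudo-dimension. Second, since the complexity is at most $M$, it can only hold when $N\ge2$ and $V\le cN\ln^2N$ for some constant $c$, which we may take to be at least $3$. Throughout this range $\min(V,N)\ge V/(c\ln^2N)$, so Theorem \ref{thm:lower} implies it with $K'=1/(2\sqrt c)$.

\begin{example}
Indicators of axis-parallel rectangles in $[0,1]^2$, the kind of classifier applied to persistence diagrams in \cite{HBL}, have VC dimension $4$. For $N\ge4$, their worst-case complexity lies between $M/\sqrt N$ and $28M/\sqrt N$.
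\end{example}

\section{A case study: persistence diagrams}\label{sec:pd}

\subsection{Setting}

In the \v Cech filtration of a finite subset of $\R^D$, each simplex enters at the radius of its smallest enclosing ball. We write $\mathrm{dgm}_k$ for the persistence diagram of this filtration in degree $k$; see \cite{EH}. Let $k\ge1$. For a set $y$ of $k+2$ points, let $\omega(y)$ be its enclosing radius and $\alpha(y)$ the largest enclosing radius of $k+1$ of its points. Up to a scalar, the only $k$-cycle on $y$ is the boundary of the full simplex. Hence $\mathrm{dgm}_k(y)$ is the single point $(\alpha,\omega)(y)$ if $\alpha(y)<\omega(y)$, and is empty otherwise.

Let $\M\subset\R^D$ be a closed $\mathcal C^2$ submanifold of dimension $d$ and reach at least $\tau_{\min}>0$, with Hausdorff measure $\mathcal H$. Let $\mathbb X_n=\{X_1,\dots,X_n\}$ be an i.i.d.\ sample from an $L$-Lipschitz density $p$ on $\M$. For a scale $r>0$ and a rectangle $R=[s,t)\times[u,v)$ with $0<s\le t\le u\le v$, put $\Lambda=n^{k+2}r^{d(k+1)}$ and
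\begin{align*}
\xi_{k,n}(R)&=\Lambda^{-1}\,\mathrm{Card}\big(R\cap\mathrm{dgm}_k(\mathbb X_n/r)\big),\\
\xi_{k,\infty}(R)&=\frac{\int_\M p^{k+2}\dd\mathcal H}{(k+2)!}\;
\Leb\big\{y\in(\R^d)^{k+1}:(\alpha,\omega)(0,y)\in R\big\}.
\end{align*}
We rescale the sample and leave the rectangle fixed, as is done in the proof in \cite{HBL}. The function $H_{s,t,u,v}$ of that paper is the indicator of $\{s<\alpha\le t,\ u<\omega\le v\}$, and the level sets of $\alpha$ and $\omega$ are negligible by \eqref{eq:hom} below, so $\xi_{k,\infty}$ is the limit called $\mu_k$ there. Nothing is lost by taking $k\ge1$: for $k=0$ and $s>0$, both the count and $H_{s,t,u,v}$ vanish.

\subsection{Convergence in the sparse regime}

\begin{theorem}\label{thm:pd}
Let $t^+>0$. There are $C,r_0>0$, depending only on $k,d,t^+,\|p\|_\infty,\tau_{\min}$ and $L$, such that whenever $r\le r_0$ and $nr^d\le1$,
\[
\sup_{0<s\le t\le u\le v\le t^+}\E\big[(\xi_{k,n}-\xi_{k,\infty})(R)^2\big]\le C\big(r^2+(nr^d)^2+\Lambda^{-1}\big).
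\]
\end{theorem}

This contains both rates of Theorem 3.7 of \cite{HBL}, which quantifies a theorem of Owada \cite{Owa}.
\begin{itemize}
\item If $k\le d-4$ and $r=n^{-\frac{k+2}{2+d(k+1)}}$, then $\Lambda^{-1}=r^2$ and $nr^d\le r$. The bound is at most $3Cn^{-\frac{2(k+2)}{2+d(k+1)}}$.
\item If $k\ge d-4$ and $r=n^{-\frac{k+4}{d(k+3)}}$, then $\Lambda^{-1}=(nr^d)^2$ and $r\le nr^d$. The bound is at most $3Cn^{-\frac2{k+3}}$.
\end{itemize}
The proof, in Section \ref{pf:pd}, keeps the plan of \cite{HBL,Owa}, which is to count clusters of $k+2$ points, and shortens each step. Splitting into connected components replaces the inequalities for persistent Betti numbers. Counting overlapping clusters, as is customary for random geometric graphs \cite{Pen}, replaces Hoeffding's decomposition. Homogeneity of the enclosing radius handles the boundary of the rectangle.

\section{Proofs}\label{sec:proofs}

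\subsection{Proof of Lemma \ref{lem:gibbs}}\label{pf:gibbs}

The measure $\nu=\sum_iM_i\mu_i$ has total mass $V$. Set
\[
\kappa_{fg}=\exp\Big(-\frac1{\theta^2}\int|f-g|\dd\nu\Big),
\qquad
q_f=\sum_g\pi_g\kappa_{fg}.
\]
Since $|f-g|\le1$, we have $\sum_i\big(\int(f-g)\dd\mu_i\big)^2\le\int|f-g|\dd\nu$. The inequality $\cosh x\le e^{x^2/2}$ then gives $\E e^{2(S_f-S_g)/\theta}\le\kappa_{fg}^{-2}$. By \eqref{eq:def},
\[
\frac1{q_f\rho_f}=\sum_g\frac{\pi_g\kappa_{fg}}{q_f}\cdot\frac{e^{(S_g-S_f)/\theta}}{\kappa_{fg}},
\]
and the weights $\pi_g\kappa_{fg}/q_f$ sum to one. By convexity of $x\mapsto x^{-2}$,
\[
q_f^2\,\E\rho_f^2\le\sum_g\frac{\pi_g\kappa_{fg}}{q_f}\,\kappa_{fg}^2\,\E e^{2(S_f-S_g)/\theta}\le1 .
\]
It therefore suffices to bound $\sum_f\pi_f/q_f$.

Draw a Poisson number $n$, of mean $V/\theta^2$, of independent points of $\X\times[0,1]$ with law $(\nu/V)\otimes\Leb$. Call $f$ and $g$ equivalent if their subgraphs contain the same drawn points, and write $[f]$ for the class of $f$. The symmetric difference of the two subgraphs has $\nu\otimes\Leb$-measure $\int|f-g|\dd\nu$, so it receives no point with probability exactly $\kappa_{fg}$. Hence $q_f=\E\,\pi([f])$. By Jensen's inequality and the Sauer--Shelah lemma, with sums over the support of $\pi$,
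\[
\sum_f\frac{\pi_f}{q_f}
\le\E\sum_f\frac{\pi_f}{\pi([f])}
\le\E[\text{number of classes}]
\le\sum_{j\le V}\E\binom nj
=\sum_{j\le V}\frac{V^j}{\theta^{2j}j!}
<\frac{e^V}{\theta^{2V}} .
\]
This proves the lemma. \qed

\subsection{Proof of Theorem \ref{thm:upper}}\label{pf:upper}

As $\sigma$ takes finitely many values, we may assume that $\F$ is finite. Both sides are homogeneous in the measures, so we may also assume that $\sum_iM_i^2=V$. We must then show that $\E\max_f|S_f|\le14V$.

Let $W=\E\max_fS_f$. For a prior $\pi$ and $\theta\in(0,1]$, define
\[
\Phi(\pi,\theta)=\theta\,\E\ln Z+\varphi(\theta),
\qquad
\varphi(\theta)=V\theta\,(6-4\ln\theta).
\]
The function $\varphi$ is chosen so that $\varphi(0^+)=0$ and $\varphi'(\theta)=2V\ln(e/\theta^2)$. For the uniform prior, $\Phi\ge W-\theta\ln|\F|+\varphi(\theta)$, which exceeds $W$ when $\theta$ is small. For every prior, $\Phi\le W+\varphi(\theta)$, which tends to $W$ as $\theta\to0$. By compactness, $\Phi$ thus attains its maximum at some $(\pi,\theta)$ with $\theta>0$, and this maximum exceeds $W$.

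We claim that $\theta=1$. Mass can be moved in either direction between two points of the support of $\pi$, so the derivatives $\partial\Phi/\partial\pi_f=\theta\,\E\rho_f$ are all equal on this support. Since $\sum_f\pi_f\rho_f=1$, we get
\begin{equation}\label{eq:foc}
\E\rho_f=1\qquad\text{whenever }\pi_f>0 .
\end{equation}
Next,
\[
\frac{\partial}{\partial\theta}(\theta\ln Z)=\ln Z-\sum_f\pi_f\rho_f\frac{S_f}{\theta}=-\sum_f\pi_f\rho_f\ln\rho_f .
\]
If $\theta<1$, then $\partial\Phi/\partial\theta=0$, and so
\[
\varphi'(\theta)=\sum_f\pi_f\,\E[\rho_f\ln\rho_f]
\le\sum_f\pi_f\ln\E\rho_f^2
\le2\ln\sum_f\pi_f\sqrt{\E\rho_f^2}
<\varphi'(\theta).
\]
The first inequality is Jensen's for the measure $\rho_f\dd\mathbb P$, which is a probability by \eqref{eq:foc}. The second is Jensen's for $\pi$, and the third is Lemma \ref{lem:gibbs}. This contradiction proves the claim.

At $\theta=1$ we have $\E Z\le\max_g\E e^{S_g}\le e^{V/2}$, whence
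\[
W<\Phi(\pi,1)\le\ln\E Z+6V\le\tfrac{13}2V .
\]
To restore the absolute value, fix $g\in\F$ and write
\[
\max_f|S_f|\le|S_g|+\max_f(S_f-S_g)+\max_f(S_g-S_f).
\]
Both maxima on the right have mean $W$, by symmetry of $\sigma$, and $\E|S_g|\le(\E S_g^2)^{1/2}\le\sqrt V\le V$. The total is at most $14V$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{pf:lower}

Let $m=\min(\VC(\F,\gamma),N)$, which we may assume positive, and take points $x_1,\dots,x_m$ that are $\gamma$-shattered with levels $s_1,\dots,s_m$. Put $a=M\sqrt{N/m}$, and let $\mu_i=a\delta_{x_i}$ for $i\le m$ and $\mu_i=0$ for $i>m$. This sample lies in $\mathcal C_M^N$. For every $\sigma$, some $f$ satisfies $S_f\ge a\sum_{i\le m}(\gamma+\sigma_is_i)$. Taking expectations gives $\mathcal R_N(\tilde\F)\ge a\gamma m/N=\gamma M\sqrt{m/N}$. \qed

\subsection{Proof of Theorem \ref{thm:pd}}\label{pf:pd}

Write $m=k+2$. Implicit constants depend only on the parameters listed in the theorem, and $r$ is small in terms of them. We use the following standard description of a manifold with positive reach (\cite[Lemma 1]{AL} and \cite[Proposition 6.3]{NSW}). For $x\in\M$, the exponential map $\psi_x$ is injective on the ball of radius $\tau_{\min}/4$ of $T_x\M\simeq\R^d$, the image of this ball contains $\M\cap B(x,\tau_{\min}/8)$, and on this ball $\|\mathrm d_w\psi_x-\mathrm{Id}\|\le5|w|/(4\tau_{\min})$. Consequently $\psi_x(w)=x+w+O(|w|^2)$, we have $|w|\le2|\psi_x(w)-x|$, and the Jacobian is $J_x(w)=1+O(|w|)$. In particular, a ball of radius $8t^+r$ centered on $\M$ has probability $O(r^d)$.

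\subsubsection*{Moments of cluster counts}

Let $j\in\{m,m+1\}$, and let $U$ count the $j$-subsets of $\mathbb X_n/r$ with some given property that forces their diameter to be at most $4t^+$. Disjoint subsets are independent. Two such subsets that intersect have a union of diameter at most $8t^+$, which for $\ell$ given sample points has probability $O(r^{d(\ell-1)})$. Since $nr^d\le1$,
\begin{equation}\label{eq:mom}
\E U+\Var U=O\Big(\sum_{\ell=j}^{2j-1}n^\ell r^{d(\ell-1)}\Big)=O\big(n^jr^{d(j-1)}\big).
\end{equation}

\subsubsection*{Reduction to clusters of $m$ points}

Let $A=\Lambda\,\xi_{k,n}(R)$. Let $Y$ count the $m$-subsets of $\mathbb X_n/r$ with $(\alpha,\omega)\in R$, and let $Q$ count its $(m+1)$-subsets of diameter at most $4t^+$. Both $A$ and $Y$ are sums over the connected components of the \v Cech complex at scale $t^+$, and a component with at most $m$ vertices contributes equally to the two. In a larger component, each contribution lies between $0$ and the number of simplices with $m$ vertices; for $A$, this is because each death in degree $k$ is caused by its own such simplex. Adding an adjacent vertex to such a simplex produces a set counted by $Q$, and each such set arises at most $m+1$ times. Therefore
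\begin{equation}\label{eq:red}
|A-Y|\le(m+1)Q .
\end{equation}

\subsubsection*{The bias}

We have $\E Y=\binom nm\int_\M I(x)p(x)\dd\mathcal H(x)$, where $I(x)$ is the probability that $(\alpha,\omega)(x,X_2,\dots,X_m)\in rR$. On this event, every $X_j$ with $2\le j\le m$ lies within $2t^+r$ of $x$. Substituting $X_{j+1}=\psi_x(ry_j)$ and writing $z_j=(\psi_x(ry_j)-x)/r$, we get
\[
I(x)=r^{d(k+1)}\int_{\max_j|y_j|\le4t^+}\mathbf 1\{(\alpha,\omega)(0,z)\in R\}\prod_{j=1}^{k+1}p(\psi_x(ry_j))J_x(ry_j)\dd y .
\]
The product equals $p(x)^{k+1}+O(r)$, and $z_j=y_j+O(r)$. Moving each point by at most $\varepsilon$ changes an enclosing radius by at most $\varepsilon$. Replacing $z$ by $y$ thus changes the indicator only if $\alpha(0,y)$ or $\omega(0,y)$ is within $O(r)$ of one of $s,t,u,v$. Now $\alpha$ and $\omega$ are homogeneous of degree one, so for $a\ge0$,
\begin{equation}\label{eq:hom}
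\Leb\{y:\alpha(0,y)\le a\}=c_\alpha a^{d(k+1)},\qquad
\Leb\{y:\omega(0,y)\le a\}=c_\omega a^{d(k+1)} .
\end{equation}
The constants depend only on $d$ and $k$. They are finite because $k\ge1$ implies $|y_j|\le2\alpha(0,y)\le2\omega(0,y)$. By \eqref{eq:hom}, the exceptional $y$ have measure $O(r)$, uniformly in $R$. Finally, the condition $(\alpha,\omega)(0,y)\in R$ already implies $\max_j|y_j|\le4t^+$. Hence
\[
I(x)=r^{d(k+1)}\Big(p(x)^{k+1}\,\Leb\{y:(\alpha,\omega)(0,y)\in R\}+O(r)\Big).
\]
Since $n^{-m}\binom nm=1/m!+O(1/n)$, it follows that $\E Y/\Lambda=\xi_{k,\infty}(R)+O(r+1/n)$.

\subsubsection*{End of the proof}

By \eqref{eq:mom}, $\Var Y=O(\Lambda)$ and $\E Q^2=O\big((\Lambda nr^d)^2+\Lambda\big)$. With \eqref{eq:red} and the bias estimate, this gives
\begin{align*}
\E\big[(\xi_{k,n}-\xi_{k,\infty})(R)^2\big]
&\le\frac{2(m+1)^2\,\E Q^2+2\Var Y}{\Lambda^2}+2\Big(\frac{\E Y}\Lambda-\xi_{k,\infty}(R)\Big)^2\\
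&=O\big((nr^d)^2+\Lambda^{-1}+r^2+n^{-2}\big).
\end{align*}
The term $n^{-2}$ is absorbed by $\Lambda^{-1}$, because $\Lambda=n(nr^d)^{k+1}\le n$. \qed

\end{document}
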